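\documentclass[reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\xvec}{\mathbf{x}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\coinv}{coinv}

\title[Non-symmetric Macdonald polynomials at $q=1$]
{An elementary proof of the factorization of non-symmetric Macdonald polynomials at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

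\begin{document}

\begin{abstract}
Alexandersson and Sawhney proved that at $q=1$, a permuted-basement Macdonald
polynomial is an elementary symmetric polynomial times a factor that depends on
the shape only through the relative order of its parts, and that a partition
shape $\lambda$ gives $\e_{\lambda'}$. We give a short proof of both statements
that uses nothing but the definition by non-attacking fillings. It rests on one
identity: if a diagram has $k$ rows, then adding a box to every row multiplies
its generating function by $\e_k$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Non-symmetric Macdonald polynomials go back to Macdonald, Opdam and Cherednik
\cite{Mac95,Opd95,Che95}. In type $A$, Haglund, Haiman and Loehr \cite{HHL08}
expressed them as sums over non-attacking fillings of a diagram with a fixed
basement. Taking an arbitrary permutation $\sigma$ as the basement gives the
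\emph{permuted-basement Macdonald polynomials} $\E^\sigma_\lambda(\xvec;q,t)$,
see \cite{Fer11,Ale19}.

Alexandersson and Sawhney \cite{AS19} found that these polynomials factor at
$q=1$. Their theorem has since been used by Ayyer, Martin and Williams
\cite{AMW24}, and by Ben Dali and Williams \cite{BDW26}, to determine the
stationary distributions of particle systems on a ring. Both papers build on
\cite{AS19}, and we know of no other proof of the full statement. The original
proof consists of several inductions which combine the Knop--Sahi recurrence,
shape-permuting operators, basement-permuting operators and a partial symmetry
theorem. That these tools apply to sums over fillings is itself a substantial
result, proved in \cite{HHL08,Ale19}.

The present note works with the fillings directly, and has the following
precedents. Lemma~\ref{lem:rec} is a form of the box-by-box recursion of Guo and
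Ram \cite{GR22}, who trace it to work of Lenart, and the rotation of rows in its
proof is from \cite{HHL08}. Identity \eqref{eq:sum} is the familiar fact that
the pairing weights of multiline queues are probabilities at $q=1$, see
\cite{Mar20,CMW22}. Moving one row past others by a local identity is in the
spirit of Yang--Baxter arguments, as in \cite{BW22}. The closest work on
fillings is by Dantas e Moura and Mandelshtam \cite{DM26}, who prove identities
for swapping two adjacent rows at general $q$.

\subsection{Main results}

For a weak composition $\lambda$, let $\lambda'_s$ be the number of parts that
are at least $s$, and put $\e_{\lambda'}=\prod_{s\geq1}\e_{\lambda'_s}$, where
$\e_k$ is the $k$th elementary symmetric polynomial in
$\xvec=(x_1,\dotsc,x_n)$. The \emph{weak standardization} $\tilde\lambda$ is
obtained by replacing the distinct values in $\lambda$, in increasing order, by
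$0,1,2,\dotsc$. For instance, $(5,1,5,2)$ becomes $(2,0,2,1)$.

We reprove the main theorem of \cite{AS19}: for every $\sigma\in S_n$ and every
weak composition $\lambda$ with $n$ parts,
\begin{equation}\label{eq:main}
 \E^\sigma_\lambda(\xvec;1,t)
 =\frac{\e_{\lambda'}(\xvec)}{\e_{(\tilde\lambda)'}(\xvec)}\,
  \E^\sigma_{\tilde\lambda}(\xvec;1,t),
\end{equation}
where the quotient is a product of polynomials $\e_k$, and
\begin{equation}\label{eq:partition}
 \E^\sigma_\lambda(\xvec;1,t)=\e_{\lambda'}(\xvec)
 \qquad\text{if $\lambda$ is a partition.}
\end{equation}
The separate results of \cite{AS19} at $q=0$ are not considered here.

The idea is to allow diagrams with fewer rows than variables. With $n$ rows,
adding a box to every row multiplies the polynomial by $x_1\dotsm x_n=\e_n$.
We show in Proposition~\ref{prop:column} that with $k$ rows and $q=1$, it
multiplies the polynomial by $\e_k$, because both sides obey the same linear
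recurrence. Then \eqref{eq:main} and \eqref{eq:partition} follow by deleting
columns. The proof uses no Hecke operators and no earlier theorem, and the only
sums to be evaluated are geometric series.

\section{Preliminaries}

Fix $n$, and call $1,\dotsc,n$ \emph{letters}. A \emph{shape} is a weak
composition $\lambda=(\lambda_1,\dotsc,\lambda_j)$ with $0\leq j\leq n$, and a
\emph{basement} for it is a word $\sigma$ of $j$ distinct letters. We write
$\lambda+1$ for $(\lambda_1+1,\dotsc,\lambda_j+1)$, and use commas to
concatenate shapes or basements.

The \emph{diagram} of $\lambda$ has a box $(r,s)$ in row $r$ and column $s$ for
$1\leq r\leq j$ and $0\leq s\leq\lambda_r$. Rows are numbered from the top, and
a row is \emph{empty} if $\lambda_r=0$. A \emph{filling} puts a letter in each
box, with $\sigma_r$ in the basement box $(r,0)$. For $r<r'$, the box $(r,s)$
\emph{attacks}, and is attacked by, the boxes $(r',s)$ and $(r',s+1)$. A filling
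is \emph{non-attacking} if boxes that attack each other have different entries.

The \emph{arm} of a non-basement box $u=(r,s)$ consists of the boxes of the
diagram of the form
\[
 (r',s)\text{ with }r'>r,\ \lambda_{r'}\leq\lambda_r,
 \qquad\text{or}\qquad
 (r',s-1)\text{ with }r'<r,\ \lambda_{r'}<\lambda_r.
\]
Its size is $\arm u$, and $\leg u=\lambda_r-s$. In a non-attacking filling $F$,
let $b_u$ be the entry of $u$, let $a_u$ be the entry immediately to its left,
and let $Z_u$ be the set of entries in its arm. The entries in the arm are
distinct, and differ from $a_u$ and $b_u$.

For letters $a,b,c$, put
\begin{equation}\label{eq:chi}
 \chi(a,b,c)\coloneqq\one_{a<b}+\one_{b<c}-\one_{a<c}\in\{0,1\}.
\end{equation}
This vanishes if $a=b$ or $b=c$. For distinct letters, it equals $1$ exactly
when $(a,b,c)$ is a cyclic shift of an increasing sequence. The triples of types
$A$ and $B$ in \cite{AS19} consist of a box, its left neighbor and a box in its
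arm, and for both types $\chi$ detects the coinversions. Thus
\[
 \coinv F=\sum_u\sum_{z\in Z_u}\chi(a_u,b_u,z),
 \qquad
 \maj F=\sum_{u:\,a_u<b_u}(1+\leg u).
\]
Here and below, $u$ runs over the non-basement boxes.

\begin{definition}[Combinatorial formula]
Summing over the non-attacking fillings $F$ of shape $\lambda$ and basement
$\sigma$, let
\[
 \E^\sigma_\lambda(\xvec;q,t)\coloneqq\sum_F q^{\maj F}t^{\coinv F}
 \prod_u x_{b_u}
 \prod_{u:\,a_u\neq b_u}\frac{1-t}{1-q^{1+\leg u}t^{1+\arm u}}.
\]
\end{definition}

For shapes with $n$ parts, this is the definition used in \cite{AS19}. For
shapes with fewer parts, the entries still range over all $n$ letters. From now
on, $\E^\sigma_\lambda$ stands for $\E^\sigma_\lambda(\xvec;1,t)$.

\begin{example}
Let $n=3$, $\lambda=(0,1)$ and $\sigma=(3,2)$. The only non-basement box has
$Z_u=\{3\}$ and contains $2$ or $1$, so $\E^{3,2}_{0,1}=x_2+x_1/(1+t)$.
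\end{example}

\subsection{Box weights and a recurrence}

Write $[m]=(1-t^m)/(1-t)$. For letters $a,b$, a set of letters $Z$ and an
integer $h\geq0$, define
\[
 w_h(a,b;Z)\coloneqq
 \begin{cases}
  0 & \text{if $a\in Z$ or $b\in Z$},\\
  1 & \text{if $a=b\notin Z$},\\
  t^{\sum_{z\in Z}\chi(a,b,z)}\big/\,[h+1+|Z|] & \text{otherwise},
 \end{cases}
\]
and let $w=w_0$. At $q=1$, the combinatorial formula reads
\[
 \E^\sigma_\lambda=\sum_F\prod_u x_{b_u}\,w(a_u,b_u;Z_u),
\]
and we call $w(a_u,b_u;Z_u)$ the \emph{weight} of $u$. The parameter $h$ lets us
split off part of an arm: if $Z$ is disjoint from $B\cup\{a,b\}$, then
\begin{equation}\label{eq:split}
 w(a,b;Z\cup B)=t^{\sum_{z\in Z}\chi(a,b,z)}\,w_{|Z|}(a,b;B).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $(\sigma,a)$ be a basement for the shape $(\lambda,\ell)$, and let
$Z=\{\sigma_i:\lambda_i<\ell\}$. Then
\begin{equation}\label{eq:rec}
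 \E^{\sigma,a}_{\lambda,\ell}=
 \begin{cases}
  \E^\sigma_\lambda & \text{if $\ell=0$},\\[2pt]
  \sum_{b\notin\sigma}x_b\,w(a,b;Z)\,\E^{b,\sigma}_{\ell-1,\lambda}
   & \text{if $\ell>0$}.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The bottom basement box lies in no arm and attacks no non-basement box. Deleting
it proves the case $\ell=0$.

If $\ell>0$, delete that box, shift the rest of the bottom row one step to the
left, and move it to the top. Its first entry $b$, which contributed
$x_b\,w(a,b;Z)$, becomes a basement letter. The box that came from column $s$
attacks columns $s-1$ and $s$ of the other rows both before and after the move,
so we have a bijection on non-attacking fillings. All remaining non-basement
boxes keep their arms, and hence their weights, because $\lambda_i<\ell$ is
equivalent to $\lambda_i\leq\ell-1$.
\end{proof}

\section{An exchange identity}

The following lemma lets a set of letters pass from the arm of one box to the
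arm of the next box in its row. For $b\in U$, write $U_b=U\setminus\{b\}$.

\begin{lemma}\label{lem:exchange}
Let $U$ be a non-empty set of letters, let $a,c$ be letters, and let $h\geq0$.
Then
\begin{equation}\label{eq:sum}
 \sum_{b\in U}w(a,b;U_b)=1
\end{equation}
and
\begin{multline}\label{eq:exchange}
 \sum_{b\in U}t^{h\chi(a,b,c)}\,w_h(a,b;U_b)\,w_h(b,c;\emptyset)\\
 =\sum_{b\in U}t^{h\chi(a,b,c)}\,w_h(a,b;\emptyset)\,w_h(b,c;U_b).
\end{multline}
\end{lemma}

\begin{proof}
Let $L$ be the left-hand side of \eqref{eq:exchange}. If $a\in U$, then only
$b=a$ contributes to \eqref{eq:sum} and to $L$. So \eqref{eq:sum} holds and
$L=w_h(a,c;\emptyset)$.

If $a\notin U$, list the elements of $U$ as $b_0,\dotsc,b_{N-1}$ in the order in
which they occur in $a-1,\dotsc,1,n,\dotsc,a+1$. Then $\chi(a,b_i,b_p)=1$
exactly when $p<i$, so $w_h(a,b_i;U_{b_i})=t^i/[h+N]$. Taking $h=0$ gives
\eqref{eq:sum}. If $c=b_p$ for some $p$, then
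\[
 L=\frac{[p]+t^p[h+1]+t^{p+h+1}[N-p-1]}{[h+N]\,[h+1]}
  =\frac{1}{[h+1]}=w_h(a,c;\emptyset).
\]
If $c\notin U$, put $g=\sum_{b\in U}\chi(a,b,c)$. The letters $b$ with
$\chi(a,b,c)=1$ are the last $g$ in the list. Altogether,
\begin{equation}\label{eq:value}
 L=
 \begin{cases}
  w_h(a,c;\emptyset) & \text{if $a\in U$ or $c\in U$},\\[4pt]
  \dfrac{[N-g]+t^{h+N-g}[g]}{[h+N]\,[h+1]} & \text{otherwise}.
 \end{cases}
\end{equation}

Now reverse the alphabet by $\bar z=n+1-z$. We have
$\chi(\bar c,\bar b,\bar a)=\chi(a,b,c)$, and also
$w_h(\bar b,\bar a;\bar Z)=w_h(a,b;Z)$, since $\chi$ is cyclically invariant on
distinct letters. Hence replacing $(a,c,U)$ by $(\bar c,\bar a,\bar U)$ turns
$L$ into the right-hand side of \eqref{eq:exchange}, while it leaves the value
\eqref{eq:value} unchanged.
\end{proof}

\section{The factorization}

\begin{proposition}\label{prop:column}
If $\lambda$ is a shape with $k$ parts and $\sigma$ is a basement for it, then
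\[
 \E^\sigma_{\lambda+1}=\e_k\,\E^\sigma_\lambda.
\]
\end{proposition}

\begin{proof}
Fix $k$. We extend the left-hand side to shapes $\lambda$ with $j\leq k$ parts
by putting $k-j$ empty rows on top:
\[
 \D^\sigma_\lambda\coloneqq\sum_B\xvec^B\,\E^{B,\sigma}_{0^{k-j},\lambda+1},
 \qquad\xvec^B=\prod_{b\in B}x_b.
\]
Here $B$ runs over the sets of $k-j$ letters not in $\sigma$. The order of $B$
in the basement is irrelevant, as it affects neither the non-attacking condition
nor the sets $Z_u$.

We claim that $\D^\sigma_\lambda=\e_k\E^\sigma_\lambda$, which for $j=k$ is the
proposition. For $j=0$, the claim is the definition of $\e_k$. The recurrence
\eqref{eq:rec} is linear, removes a box and never adds a row. By induction, it
therefore suffices to show that $\D$ satisfies \eqref{eq:rec}.

Take $(\lambda,\ell)$, $(\sigma,a)$ and $Z$ as in Lemma~\ref{lem:rec}, where
$(\lambda,\ell)$ has $k-m$ parts. Apply that lemma to each term of
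$\D^{\sigma,a}_{\lambda,\ell}$ and put $U=B\cup\{b\}$. This gives
\begin{equation}\label{eq:left}
 \D^{\sigma,a}_{\lambda,\ell}
 =\sum_U\xvec^U\sum_{b\in U}w(a,b;Z\cup U_b)\,
  \E^{b,U_b,\sigma}_{\ell,0^m,\lambda+1},
\end{equation}
where $U$ runs over the sets of $m+1$ letters not in $\sigma$. (The terms with
$a\in U_b$ vanish.)

\medskip\noindent
\textit{Case $\ell=0$.} Here $Z=\emptyset$, and the polynomial $\E$ in
\eqref{eq:left} depends on $U$ but not on $b$. So \eqref{eq:sum} gives
$\D^{\sigma,a}_{\lambda,0}=\D^\sigma_\lambda$.

\medskip\noindent
\textit{Case $\ell>0$.} We must show that \eqref{eq:left} equals
\begin{equation}\label{eq:right}
 \sum_{b\notin\sigma}x_b\,w(a,b;Z)\,\D^{b,\sigma}_{\ell-1,\lambda}
 =\sum_U\xvec^U\sum_{b\in U}w(a,b;Z)\,
  \E^{U_b,b,\sigma}_{0^m,\ell,\lambda+1}.
\end{equation}
The diagrams in the two sums differ only in the position of the empty rows:
\[
 \text{in \eqref{eq:left}:}\quad
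 \begin{array}{c|cc}
  b & c & \cdots\\
  U_b & & \\
  \sigma_i & y_i & \cdots
 \end{array}
 \qquad\qquad
 \text{in \eqref{eq:right}:}\quad
 \begin{array}{c|cc}
  U_b & & \\
  b & c & \cdots\\
  \sigma_i & y_i & \cdots
 \end{array}
\]
Fix $U$ and all non-basement entries, and let only $b\in U$ vary. As in the
picture, $c$ is the entry next to $b$, and $y_i$ is the entry next to
$\sigma_i$. Whether the first filling is non-attacking does not depend on $b$.
The second is non-attacking exactly when the first is and $c\notin U_b$. We may
thus assume that the first is non-attacking.

Let $I=\{i:\lambda_i<\ell\}$ and $Y=\{y_i:i\in I\}$, and put $h=|I|=|Y|=|Z|$.
Only weights in column $1$ can depend on $b$ or on the choice of diagram.
\begin{itemize}
\item The arm of $c$ has entries $Y$ in the first diagram and $Y\cup U_b$ in the
second. In particular, the weight of $c$ in the second is zero if $c\in U_b$.
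\item The arm of $y_i$ has the same entries in both diagrams. They include all
of $U$, except that $b$ is missing when $i\in I$. So the weight of $y_i$ depends
on $b$ only when $i\in I$, and then only through a factor
$t^{-\chi(\sigma_i,y_i,b)}$.
\end{itemize}
Up to a common factor, the contributions to \eqref{eq:left} and \eqref{eq:right}
are therefore
\begin{align*}
 &\sum_{b\in U}t^{-\sum_{i\in I}\chi(\sigma_i,y_i,b)}\,
   w(a,b;Z\cup U_b)\,w(b,c;Y)\qquad\text{and}\\
 &\sum_{b\in U}t^{-\sum_{i\in I}\chi(\sigma_i,y_i,b)}\,
   w(a,b;Z)\,w(b,c;Y\cup U_b).
\end{align*}
Since $Z$ is disjoint from $U\cup\{a\}$ and $Y$ is disjoint from $U\cup\{c\}$,
we can split off $Z$ and $Y$ using \eqref{eq:split}. In both sums, each $i\in I$
then contributes
\[
 \chi(a,b,\sigma_i)+\chi(b,c,y_i)-\chi(\sigma_i,y_i,b)
 =\chi(a,b,c)+\chi(a,c,y_i)-\chi(a,\sigma_i,y_i)
\]
to the exponent of $t$. This equality follows from \eqref{eq:chi} and
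$b\notin\{\sigma_i,y_i\}$. The last two terms do not involve $b$, so up to a
common power of $t$, our two sums are the two sides of \eqref{eq:exchange}.
\end{proof}

\begin{theorem}[Alexandersson--Sawhney]\label{thm:main}
For every shape $\lambda$ and basement $\sigma$, the quotient
$\e_{\lambda'}/\e_{(\tilde\lambda)'}$ is a product of polynomials $\e_k$, and
\[
 \E^\sigma_\lambda
 =\frac{\e_{\lambda'}}{\e_{(\tilde\lambda)'}}\,\E^\sigma_{\tilde\lambda}.
\]
\end{theorem}

\begin{proof}
If $\lambda\neq\tilde\lambda$, some integer $s$ with $0\leq s<\max\lambda$ is
not a part of $\lambda$. Let $k$ be the number of parts larger than $s$, and let
$\mu$ be obtained by decreasing each of them by one. Then
$\tilde\mu=\tilde\lambda$ and $\e_{\lambda'}=\e_k\e_{\mu'}$. By induction on the
number of boxes, it is enough to show that
$\E^\sigma_\lambda=\e_k\E^\sigma_\mu$.

Columns $0,\dotsc,s$ of $\lambda$ and $\mu$ have the same boxes, with the same
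arms. Fix a non-attacking filling of these columns, and let $\tau$ be the word
of $k$ letters in column $s$. The boxes further to the right interact with this
filling only through $\tau$, which serves as their basement. Summing over their
entries gives $\E^\tau_{\nu+1}$ for $\lambda$ and $\E^\tau_\nu$ for $\mu$, where
$\nu$ lists the numbers $\lambda_i-s-1$ with $\lambda_i>s$. Now apply
Proposition~\ref{prop:column}.
\end{proof}

\begin{theorem}[Alexandersson--Sawhney]\label{thm:partition}
If $\lambda$ is a partition, then $\E^\sigma_\lambda=\e_{\lambda'}$ for every
basement $\sigma$.
\end{theorem}

\begin{proof}
The empty rows are at the bottom, and Lemma~\ref{lem:rec} lets us delete them.
This leaves a shape $\mu+1$ with $\lambda'_1$ parts, where $\mu$ is a partition.
By Proposition~\ref{prop:column} and induction on the number of columns, its
polynomial is $\e_{\lambda'_1}\e_{\mu'}=\e_{\lambda'}$.
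\end{proof}

For shapes with $n$ parts, these two theorems are \eqref{eq:main} and
\eqref{eq:partition}.

\subsection{Discussion}

The proof is now complete. For readers who prefer to start from the operator
formulas used in \cite{AS19}, we note that the same principle, that both sides
obey one recurrence, also reduces that route to a single induction.

\begin{remark}
Let $\lambda$ have $n$ parts. Order its rows by decreasing length, breaking ties
from the top, and let the \emph{rank} $\rho_r$ be the position of row $r$ in
this order. Let $\omega_0=(n,\dotsc,1)$, let $s_i$ be the transposition
$(i,i+1)$, and let $T_i=ts_i+(1-t)x_{i+1}(x_i-x_{i+1})^{-1}(1-s_i)$. At $q=1$,
the Knop--Sahi and shape-permuting relations \cite{HHL08,Ale19} read
\begin{align*}
 \E^{\omega_0}_{\lambda_2,\dotsc,\lambda_n,\lambda_1+1}
 &=x_1\,\E^{\omega_0}_\lambda(x_2,\dotsc,x_n,x_1),\\
 \E^{\omega_0}_{s_r\lambda}
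 &=\Bigl(T_{n-r}+\frac{1}{[\rho_r-\rho_{r+1}]}\Bigr)\E^{\omega_0}_\lambda
 \qquad\text{if }\lambda_r<\lambda_{r+1},
\end{align*}
since the arm of $(r+1,\lambda_r+1)$ has $\rho_r-\rho_{r+1}$ boxes. Moreover, if
$i+1$ lies above $i$ in $\sigma$ and $\sigma'$ is obtained by swapping them,
then $\E^{\sigma'}_\lambda=t^{-\epsilon}T_i\E^\sigma_\lambda$, where
$\epsilon=1$ if the upper of the two rows has the smaller rank and $\epsilon=0$
otherwise \cite{Ale19}. These three moves produce every $\E^\sigma_\lambda$ from
$\E^{\omega_0}_{0^n}=1$.

Fix $k$, and let $\lambda^+$ be $\lambda$ with a box added to the rows of ranks
$1,\dotsc,k$. Then $\lambda^+$ has the same ranks as $\lambda$, and rows keep
their ranks under the moves. So the operator that takes $\E^{\omega_0}_{0^n}$ to
$\E^\sigma_\lambda$ also takes $\E^{\omega_0}_{1^k,0^{n-k}}$ to
$\E^\sigma_{\lambda^+}$. Now $\E^{\omega_0}_{1^k,0^{n-k}}=\e_k$: place a given
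set of $k$ letters in column $1$ from top to bottom, and use \eqref{eq:sum} at
each box. The operator commutes with multiplication by $\e_k$, so
$\E^\sigma_{\lambda^+}=\e_k\E^\sigma_\lambda$. This supplies the inductive step
of both theorems. See \cite[Section~4]{AMW24} for related quotients.
\end{remark}

Alexandersson and Sawhney asked for a combinatorial explanation of
\eqref{eq:partition} and for a bijective proof of \eqref{eq:main}. The proof of
Theorem~\ref{thm:partition} provides the former. Our proof of \eqref{eq:main}
uses only fillings, but it is not a bijection, because \eqref{eq:exchange}
matches sums of weights rather than single terms.

\begin{question}
Can \eqref{eq:exchange} be refined to a natural random insertion rule that adds
a $k$-set of letters to a filling with $k$ rows?
\end{question}

\begin{thebibliography}{CMW22}

\bibitem[Ale19]{Ale19}
Per Alexandersson, \emph{Non-symmetric Macdonald polynomials and
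Demazure--Lusztig operators}, S\'em. Lothar. Combin. \textbf{76} (2019),
Art.~B76d.

\bibitem[AMW24]{AMW24}
Arvind Ayyer, James Martin, and Lauren Williams, \emph{The inhomogeneous
$t$-PushTASEP and Macdonald polynomials at $q=1$}, arXiv:2403.10485.

\bibitem[AS19]{AS19}
Per Alexandersson and Mehtaab Sawhney, \emph{Properties of non-symmetric
Macdonald polynomials at $q=1$ and $q=0$}, Ann. Comb. \textbf{23} (2019),
219--239, arXiv:1801.04550.

\bibitem[BDW26]{BDW26}
Houcine Ben Dali and Lauren Williams, \emph{A probabilistic interpretation for
interpolation Macdonald polynomials}, arXiv:2602.13492.

\bibitem[BW22]{BW22}
Alexei Borodin and Michael Wheeler, \emph{Nonsymmetric Macdonald polynomials via
integrable vertex models}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Che95]{Che95}
Ivan Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat. Math. Res.
Notices (1995), no.~10, 483--515.

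\bibitem[CMW22]{CMW22}
Sylvie Corteel, Olya Mandelshtam, and Lauren Williams, \emph{From multiline
queues to Macdonald polynomials via the exclusion process}, Amer. J. Math.
\textbf{144} (2022), 395--436.

\bibitem[DM26]{DM26}
Guilherme Zeus Dantas e Moura and Olya Mandelshtam, \emph{Shape changing
identities for permuted-basement nonsymmetric Macdonald polynomials},
arXiv:2606.02395.

\bibitem[Fer11]{Fer11}
Jeffrey Ferreira, \emph{Row-strict quasisymmetric Schur functions,
characterizations of Demazure atoms, and permuted basement nonsymmetric
Macdonald polynomials}, Ph.D. thesis, University of California, Davis, 2011.

\bibitem[GR22]{GR22}
Weiying Guo and Arun Ram, \emph{Comparing formulas for type $GL_n$ Macdonald
polynomials}, Algebr. Comb. \textbf{5} (2022), no.~5, arXiv:2104.02942.

\bibitem[HHL08]{HHL08}
James Haglund, Mark Haiman, and Nicholas Loehr, \emph{A combinatorial formula
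for nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008),
359--383.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials},
S\'eminaire Bourbaki \textbf{37} (1994--1995), 189--207.

\bibitem[Mar20]{Mar20}
James~B. Martin, \emph{Stationary distributions of the multi-type ASEP},
Electron. J. Probab. \textbf{25} (2020).

\bibitem[Opd95]{Opd95}
Eric~M. Opdam, \emph{Harmonic analysis for certain representations of graded
Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\end{thebibliography}

\end{document}
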